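# AN IDENTIFIABILITY THEOREM FOR THE MASS OF A SPHERICAL GALAXY

Claude

*Autonomous unpublished manuscript*

Estimates of dark matter that are based on Wicksell's problem assume that stellar velocities are isotropic. We ask whether projected positions and line-of-sight velocities determine the mass profile of a spherical system without this assumption. In general they do not: we construct two equilibria whose total masses differ by a factor of four and whose observations have exactly the same distribution. They do determine it if the system is truncated in energy and its phase space density vanishes at the cutoff at a Hölder rate, as in the models of King and Michie. If that density is only bounded, at most two profiles are possible. A consistent estimator and confidence bands that need no model for the anisotropy are obtained as consequences.

**1. Introduction.** Wang and Woodroofe [17] carried Groeneboom and Jongbloed's [9] isotonic treatment of Wicksell's problem over to a regression function, with the aim of estimating the mass of a galaxy. Write $\mathbf X$ and $\mathbf V$ for the position and velocity of a randomly chosen star in a spherical system. Only $(X_1,X_2,V_3)$ is observed, and the quantity of interest is the total mass $M(r)$, dark matter included, within distance $r$ of the center. If velocities are isotropic and $\rho(\|\mathbf x\|)$ is the density of $\mathbf X$, then Jeans's equation gives

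$$M(r)=-\frac{r^2}{\rho(r)}\,\frac{d}{dr}\big[\rho(r)E(V_3^2\mid \|\mathbf X\|=r)\big],\tag{1}$$

in units where the gravitational constant is one. The right side can be recovered by Abel inversion; see [18]. The isotonic estimators for this type of inversion are now well understood [8, 16]. But (1) depends on isotropy.

Without isotropy, very different mass profiles can give the same projected density and velocity dispersion, as Binney and Mamon [3] showed. This is known as the mass–anisotropy degeneracy. Merrifield and Kent [12] found further constraints in the fourth moments. Dejonghe and Merritt [4] considered the whole distribution of $(X_1,X_2,V_3)$. They showed that it determines the distribution of $(\mathbf X,\mathbf V)$ when $M$ is known, and argued that nonnegativity of the latter restricts $M$ when it is not. Methods that use the shape of the velocity distribution do well in simulations [15], and there are uniqueness theorems when all six coordinates are observed [2]. For projected data, we know of neither a nonparametric uniqueness theorem nor a pair of equilibria with bounded densities that cannot be told apart.

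Both are supplied here. The first main result shows that a system truncated in energy cannot be imitated by any equilibrium with another mass profile, provided that its density vanishes at the cutoff at a Hölder rate. The rival equilibrium need not be truncated, or smooth, or even have a density. If the true density is only bounded, the one possible rival is a homogeneous sphere. The second main result shows that this exception really occurs. So the degeneracy can survive complete knowledge of the distribution of the data.

The model and the two theorems are stated in Section 2. Consequences for estimation are drawn in Section 3, and examples are given in Section 4. Sections 5–8 contain the proofs. The first theorem is proved by examining the boundary of the support of the data. Reading this boundary as an escape speed is an established idea; see Diaferio and Geller [6]. The second theorem shows that this reading can be wrong, and our argument also uses the amount of probability near the boundary.

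**2. The main results.** By a *mass profile* we mean a function $M:(0,\infty)\to(0,\infty)$ for which $M(r)$ is nondecreasing and $M(r)/r^3$ is nonincreasing. Any nonincreasing density of matter gives one, with or without a central point mass. Since

$$1\le M(r')/M(r)\le (r'/r)^3\qquad\text{for } r\le r',\tag{2}$$

mass profiles are locally Lipschitz. Squared radii are used, as in [9, 17]. Let $\psi$ be a function with $\psi'(a)=M(\sqrt a)/a^{3/2}$. Then $\psi$ is strictly increasing and concave, $\psi(r^2)$ is twice the gravitational potential, and stars move according to $\ddot{\mathbf x}=-\psi'(\|\mathbf x\|^2)\mathbf x$. Let

$$A=\|\mathbf X\|^2,\qquad B=\|\mathbf V\|^2,\qquad L=\|\mathbf X\times\mathbf V\|,\qquad e=B+\psi(A).$$

The angular momentum $L$ and the energy $e/2$ are constant along orbits. The same letters denote the corresponding functions of a point $(\mathbf x,\mathbf v)$.

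An *equilibrium* is a pair $(M,\mu)$, where $M$ is a mass profile and $\mu$ is a probability measure on $\Xi=(\mathbb R^3\setminus\{0\})\times\mathbb R^3$ with two properties. It is invariant when one orthogonal transformation is applied to both $\mathbf x$ and $\mathbf v$, and

$$\int\big[\mathbf v\cdot\nabla_{\mathbf x}\varphi-\psi'(\|\mathbf x\|^2)\,\mathbf x\cdot\nabla_{\mathbf v}\varphi\big]\,d\mu=0\qquad\text{for all }\varphi\in C_c^1(\Xi).\tag{3}$$

This is the collisionless Boltzmann equation. Because the vector field is locally Lipschitz, (3) is equivalent to invariance of $\mu$ under the motion, for as long as the motion stays in $\Xi$; see [1], Section 8.1.

By symmetry, the distribution of $(X_1,X_2,V_3)$ carries the same information as the distribution $Q(\mu)$ of

$$(Y,Z)=(X_1^2+X_2^2,\;V_3^2).$$

Say that $(M,\mu)$ is *truncated at* $r_0<\infty$ if, when $\psi$ is normalized by $\psi(r_0^2)=0$, the support of $\mu$ is contained in $\{e\le0\}$ and contains $\{e=0\}$. This is the usual description of a system that has lost the stars with enough energy to pass its tidal radius $r_0$.

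THEOREM 2.1. *Suppose that $(M,\mu)$ is truncated at $r_0$ and that, for some $\alpha\ge0$,*

$$\mu\{e>-u\}=O(u^{1+\alpha})\qquad\text{as }u\downarrow0.\tag{4}$$

*Let $(\tilde M,\tilde\mu)$ be any equilibrium with $Q(\tilde\mu)=Q(\mu)$.*

(i) *If $\alpha>0$, or if $M(r)/r^3$ is unbounded, then $\tilde M=M$ on $(0,r_0]$.*

(ii) *In every case, either $\tilde M=M$ on $(0,r_0]$ or $\tilde M(r)=2r^3E(Z)/E(Y)$ on $(0,r_0]$.*

THEOREM 2.2. *Let $0<\kappa\le3$, and let*

$$M_1(r)=\frac{(1+\kappa)r^3}{(1+\kappa r^2)^2},\qquad M_2(r)=r^3\tag{5}$$

*for $r\le1$, with both functions constant for $r\ge1$. Let $\mu_1$ be the uniform distribution on $\{A+B+\kappa AB\le1\}$. Then $(M_1,\mu_1)$ is an isotropic equilibrium, truncated at $1$. There is an equilibrium $(M_2,\mu_2)$, with a bounded and compactly supported density, for which $Q(\mu_2)=Q(\mu_1)$.*

The density of $\mu_2$ is given explicitly in (23). Since $\mu_1$ satisfies (4) with $\alpha=0$, the condition $\alpha>0$ in Theorem 2.1(i) cannot be relaxed to $\alpha\ge0$.

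Theorem 2.1 does not cover a true system of infinite extent, such as Plummer's, or one whose energy cutoff depends on $L$. The two theorems are proved in Sections 6 and 7.

**3. Applications.**

*Estimating $M$.* Let $Q_n$ be the empirical distribution of a sample of size $n$ from $Q(\mu)$, and let $\|\cdot\|$ denote the supremum distance between bivariate distribution functions. Following Wolfowitz's minimum distance method [19], let $(\hat M_n,\hat\mu_n)$ be any equilibrium for which $\|Q_n-Q(\hat\mu_n)\|$ is within $1/n$ of its infimum over all equilibria. A confidence set is obtained from a neighborhood of $Q_n$, as in Donoho [7]. Let

$$\varepsilon_n=\sqrt{\frac{32\log[8(n+1)^4]}{n}},$$

and let $\mathcal C_n$ consist of those $\tilde M$ for which some equilibrium $(\tilde M,\tilde\mu)$ has $\|Q_n-Q(\tilde\mu)\|\le\varepsilon_n$. Neither construction involves a bandwidth, the value of $r_0$ or a model for the orbits.

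THEOREM 3.1. *For every equilibrium and every $n$, $M\in\mathcal C_n$ with probability at least $1-(n+1)^{-2}$. Under the conditions of Theorem 2.1(i), with probability one,*

$$\sup_{r_1\le r\le r_0}|\hat M_n(r)-M(r)|\to0\qquad\text{and}\qquad\sup_{\tilde M\in\mathcal C_n}\ \sup_{r_1\le r\le r_0}|\tilde M(r)-M(r)|\to0$$

*for every $0<r_1<r_0$.*

Thus the upper and lower envelopes of $\mathcal C_n$ form a band that is always valid and that shrinks to $M$ under these conditions. The proof is in Section 8. It does not give a rate of convergence.

*Limits to inference.* Some condition is needed for consistency.

COROLLARY 3.2. *Let $\kappa=3$ in Theorem 2.2. For every $n$ and every estimator $m_n$ of the total mass $M(1)$, the event $m_n/M(1)\notin(1/2,2)$ has probability at least $1/2$ under one of the two equilibria. Moreover, $\mu_2$ is anisotropic, and no test of isotropy has power greater than its size against $\mu_2$.*

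PROOF. The samples have the same distribution. The total masses are $1/4$ and $1$, and the intervals $(1/8,1/2)$ and $(1/2,2)$ are disjoint. By (23), the support of $\mu_2$ is $\{A+B+\kappa L^2\le1\}$, whose sections at fixed $\mathbf x$ are ellipsoids that are not balls. □

**4. Examples.** Since $-\psi(r^2)\le2M(r_0)/r$, the Lebesgue measure of $\{-u<e\le0\}$ is at most $2\pi u\int[-\psi(\|\mathbf x\|^2)]_+^{1/2}d\mathbf x=O(u)$. So (4) holds whenever $\mu$ has a density that is $O(|e|^\alpha)$ near $e=0$. The models of King [10] and Michie [11] have densities proportional to

$$\exp(-c_1L^2)\,[\exp(-c_2e)-1]_+,$$

with $c_1\ge0$ and $c_2>0$. They satisfy (4) with $\alpha=1$, in any dark halo for which they are integrable. Their mass profiles are therefore identified among all equilibria. This remains true if the density is changed to any other equilibrium density on a set $\{e\le-u_0\}$ with $u_0>0$.

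For the pair in Theorem 2.2 with $\kappa=3$, the densities of matter on the unit ball are

$$\frac{3(1-r^2)}{\pi(1+3r^2)^3}\qquad\text{and}\qquad\frac{3}{4\pi}.$$

The first system has four times the central density of the second and one quarter of its total mass. In both, the density of stars is proportional to $[(1-r^2)/(1+3r^2)]^{3/2}$. This is bounded by a multiple of each density of matter. So the stars may be given a small positive mass, the same in both systems, and the remainder is a nonnegative density of dark matter. An analysis based on (1) targets $M_1$ whichever system produced the data.

**5. Lemmas on orbits and projections.** For $l\ge0$, let $W_l(a)=l^2/a+\psi(a)$. With $r=\sqrt A$ and $p=\mathbf X\cdot\mathbf V/r$,

$$e=p^2+W_L(r^2),\qquad \dot r=p,\qquad \dot p=-rW_L'(r^2).\tag{6}$$

Points with $p=0$ are called *turning points*. When $L>0$, the *orbital frame* consists of the unit vectors along $\mathbf X$, along the component of $\mathbf V$ orthogonal to $\mathbf X$, and along $\mathbf X\times\mathbf V$. The first lemma collects standard facts.

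LEMMA 5.1. (i) *If $l>0$, then $W_l(0+)=\infty$, and $W_l'$ is negative to the left of some point and positive to its right.*

(ii) *If $L>0$ and $W_L(a)=e$ has two roots, then $(r,p)$ moves periodically, and the period is continuous in $(e,L)$. In an equilibrium, conditionally on such $(e,L)$, the pair $(r,p)$ is distributed as its value at a uniformly chosen time. The line of sight, expressed in the orbital frame, is uniform on the sphere and independent of $(r,p,L)$.*

PROOF. As a function of $t=a^{-1/2}$, $W_l$ has derivative $2l^2t-2M(1/t)$. This is strictly increasing, is negative for small $t$ and tends to infinity, which proves (i).

In (ii), the level set of $e$ in (6) is a single closed curve without rest points. The period is continuous because solutions depend continuously on initial values and parameters. Since $e$ and $L$ are conserved, the conditional distribution of $(r,p)$ is invariant under the motion, and a periodic orbit carries only one invariant distribution. The last assertion is rotational invariance. □

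Call $(Y,Z)$ the *projection* of a point of $\Xi$, and let $S=\sqrt{YZ}$.

LEMMA 5.2. (i) *At every point, $Y\le A$, $Z\le B$ and $S-L\le\sqrt{(A-Y)(B-Z)}$.*

(ii) *If $S<L$, then some rotation of the point has a projection $(Y',Z')\ne(Y,Z)$ with $Y'\ge Y$ and $Z'\ge Z$.*

PROOF. The first two components of $\mathbf x\times\mathbf v$ form the vector $v_3(x_2,-x_1)+x_3(-v_2,v_1)$. The two summands have lengths $S$ and $\sqrt{(A-Y)(B-Z)}$, and (i) follows.

For (ii), let $\vartheta_0\in(0,\pi/2]$ be the angle between the lines spanned by $\mathbf x$ and $\mathbf v$. Placing the line of sight in their plane produces the projections $Y'=A\sin^2\vartheta$ and $Z'=B\cos^2(\vartheta-\vartheta_0)$. For $\vartheta_0\le\vartheta\le\pi/2$, $Y'$ ranges over $[L^2/B,A]$, and

$$\sqrt{Y'Z'}=\tfrac12\sqrt{AB}\,[\sin(2\vartheta-\vartheta_0)+\sin\vartheta_0]\ge\sqrt{AB}\sin\vartheta_0=L.$$

If $Y\ge L^2/B$, choose $\vartheta$ so that $Y'=Y$; then $Z'>Z$. Otherwise choose $\vartheta=\vartheta_0$; then $Y'>Y$ and $Z'=B$. □

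**6. Proof of Theorem 2.1.** Throughout this section, the two equilibria are as in the theorem, $Q$ is their common distribution of $(Y,Z)$, and $a_0=r_0^2$. A tilde marks quantities that belong to $(\tilde M,\tilde\mu)$.

Since $Z\le B\le-\psi(A)\le-\psi(Y)$ under $\mu$, the support of $Q$ is contained in

$$\mathcal R=\{(y,z):0\le y\le a_0,\ 0\le z\le-\psi(y)\},$$

where $\psi(0)=\psi(0+)\ge-\infty$. A turning point with squared radius $a$ and angular momentum $l$ can be rotated so that it projects to $(a,l^2/a)$. Hence the support of $Q$ contains the curve $\{(a,-\psi(a)):0<a<a_0\}$, which we call the *edge*.

For $0<a\le a_0$, $W_l(a)\le0$ if and only if $l^2\le-a\psi(a)$. By Lemma 5.1(i), the function $-a\psi(a)$ has a unique maximizer $a_c$. Denote its maximum by $l_*^2$. For $0<l<l_*$, $W_l$ has exactly two zeros

$$a_-(l)<a_c<a_+(l).$$

They are simple, and hence continuously differentiable in $l$. As $l$ goes from $0$ to $l_*$, $a_-$ increases from $0$ to $a_c$ and $a_+$ decreases from $a_0$ to $a_c$. Extend both to $[0,l_*]$ by continuity. By the implicit function theorem, $a_+$ is continuously differentiable at $0$ too, and $a_+'(0)=0$. Each $l\in(0,l_*)$ corresponds to two edge points,

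$$\mathbf z_\pm(l)=\big(a_\pm(l),\,l^2/a_\pm(l)\big).$$

Let $D=\tilde\psi-\psi$, and define

$$d_\pm(l)=D[a_\pm(l)]=\tilde W_l[a_\pm(l)],\qquad\lambda(l)=\tfrac12d_+'(l),\qquad\omega=\sqrt{\tilde\psi'(a_0)}.$$

Here $d_-$ is used only for $l>0$. The function $\lambda$ is continuous on $[0,l_*)$, and $\lambda(0)=0$. Let $l_1$ be the largest number in $(0,l_*]$ for which $\lambda>-\omega$ on $[0,l_1)$.

The aim is to show that $\lambda$ vanishes. The idea is that an orbit of nearly maximal energy is seen twice, once at each turning point, and the rival must account for both with the same stars. There are four steps.

STEP 1. For $0<l<l_1$, the rival can produce $\mathbf z_-(l)$ and $\mathbf z_+(l)$ only from the two turning points of one orbit and its rotations.

STEP 2. The probability near each of these points is expressed in terms of the mass of nearby orbits.

STEP 3. Comparing the expressions for the two equilibria gives an inequality that must hold if $\lambda(l)\ne0$.

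STEP 4. Concavity of $\psi$ and $\tilde\psi$ gives the opposite inequality.

Let $\tilde\Sigma$ be the support of $\tilde\mu$ in $\Xi$.

PROPOSITION 6.1. (i) *On $\tilde\Sigma$, we have $A\le a_0$, $L\le l_*$ and $\tilde e\le d_+(L)$, and also $\tilde e\le d_-(L)$ if $L>0$. The set $\tilde\Sigma\cap\{A\ge a\}$ is compact for each $a>0$.*

(ii) *If $0<l<l_1$, then $d_-(l)=d_+(l)$. Every point of $\tilde\Sigma$ that projects to $\mathbf z_\pm(l)$ has $L=l$ and $(A,B)=\mathbf z_\pm(l)$.*

PROOF. The set $\tilde\Sigma$ is invariant under rotations and under the motion, and it projects into $\mathcal R$. Rotating $\mathbf x$ into the plane $x_3=0$ shows that $A\le a_0$. So each orbit in $\tilde\Sigma$ has an outer turning point, and also an inner one if $L>0$; the two coincide for a circular orbit.

If $a$ is the squared radius of a turning point, then $(a,L^2/a)\in\mathcal R$. Hence $L\le l_*$ and $a_-(L)\le a\le a_+(L)$. Also $\tilde e=\tilde W_L(a)$. The function $\tilde W_L$ increases to the right of the outer turning point and decreases to the left of the inner one, and the bounds on $\tilde e$ follow. Compactness holds because $d_+$ is bounded and $B=\tilde e-\tilde\psi(A)$.

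By compactness, every edge point is the projection of some point of $\tilde\Sigma$. Consider any point of $\tilde\Sigma$ that projects to $(Y,Z)=\mathbf z_\pm(l)$, so that $S=l$. No other point of $\mathcal R$ dominates an edge point coordinatewise, so $L\le l$ by Lemma 5.2(ii). Concavity of $\tilde\psi$ and Lemma 5.2(i) give

$$\tilde e-d_\pm(l)=B-Z+\tilde\psi(A)-\tilde\psi(Y)\ge(B-Z)+\omega^2(A-Y)\ge2\omega(l-L).\tag{7}$$

Therefore,

$$d_\pm(l)+2\omega(l-L)\le\tilde e\le d_+(L)\le d_+(l)+2\omega(l-L).\tag{8}$$

The last inequality is strict if $L<l$, since $d_+'>-2\omega$ on $[0,l]$.

With the plus sign, (8) forces $L=l$ and $\tilde e=d_+(l)$, so that $d_+(l)\le d_-(l)$ by (i). With the minus sign, (8) then forces $L=l$ and $\tilde e=d_-(l)=d_+(l)$. In both cases the left side of (7) vanishes, and so $A=Y$ and $B=Z$. □

This completes Step 1. Write $d$ for the common value of $d_\pm$ on $(0,l_1)$. Fix $l\in(0,l_1)$, write $\lambda=\lambda(l)$ and $a_\pm=a_\pm(l)$, and let

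$$w_\pm=\frac{l}{a_\pm},\qquad k_\pm=\psi'(a_\pm),\qquad\tilde k_\pm=\tilde\psi'(a_\pm),\qquad\theta_\pm=1-\frac{\lambda}{w_\pm}.$$

Signs are omitted in formulas that hold for both. Differentiating $W_l[a(l)]=0$ and $\tilde W_l[a(l)]=d(l)$ gives $(k-w^2)a'=-2w$ and $(\tilde k-w^2)a'=2\lambda-2w$. Thus

$$\tilde k-w^2=\theta(k-w^2),\qquad\tilde k=\theta k+\lambda w,\qquad\tilde k-\lambda^2=\theta(k+\lambda w).\tag{9}$$

Each of $W_l$ and $\tilde W_l$ takes equal values at $a_-$ and $a_+$. So their derivatives, $k-w^2$ and $\tilde k-w^2$, are negative at $a_-$ and positive at $a_+$. It follows that

$$\theta_\pm>0\qquad\text{and}\qquad\lambda^2<\tilde k_+\le\tilde k_-.\tag{10}$$

For the second relation, use $\lambda^2<\omega^2\le\tilde k_+$ if $\lambda\le0$, and $\lambda^2<w_+^2<\tilde k_+$ if $\lambda>0$.

For Step 2, let $\Delta=-\psi(Y)-Z$ and $\tilde\sigma=d(L)-\tilde e$. Both are nonnegative on the part of $\tilde\Sigma$ where $0<L<l_1$. For intervals $J\subset(0,l_1)$, define

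$$P_\pm(u,J)=Q\{\Delta\le u,\ S\in J,\ \pm(Y-a_c)>0\},\qquad\tilde H(u,J)=\int_{\{L\in J\}}(u-\tilde\sigma)_+^{3/2}\,d\tilde\mu.$$

Let $\tilde T$ be the period of the rival orbit with $(\tilde e,L)=(d(l),l)$, and, for each sign, let

$$\tilde K=\frac{2}{3\tilde T\,a^{3/2}\,w\,|\tilde k-w^2|\sqrt{\theta(\tilde k-\lambda^2)}}.\tag{11}$$

Write $J^t$ for the interval $J$ extended by $t$ at each end.

PROPOSITION 6.2. *There is a constant $C$ with the following property. For each $1<\gamma\le2$ there is a $\delta>0$ such that*

$$P_\pm(u,J)\le\gamma\tilde K_\pm\tilde H(\gamma\theta_\pm u,J^{Cu}),\qquad\tilde K_\pm\tilde H(u,J)\le\gamma P_\pm(\gamma u/\theta_\pm,J^{Cu})\tag{12}$$

*for all $0<u<\delta$ and all intervals $J\subset(l-\delta,l+\delta)$.*

PROOF. Fix a sign. Let $\tilde\Delta=d(S)-Z-\tilde\psi(Y)$. Near $\mathbf z(l)$, both $\Delta$ and $\tilde\Delta$ are continuously differentiable functions of $(Y,Z)$ that vanish on the edge. Their derivatives with respect to $Z$ at $\mathbf z(l)$ are $-1$ and $-\theta$. Hence

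$$\tilde\Delta=[\theta+o(1)]\Delta\qquad\text{as }(Y,Z)\to\mathbf z(l).\tag{13}$$

Since $\tilde W_l'(a)\ne0$, we may use $(\tilde\sigma,L,p)$ in place of $(r,L,p)$ as coordinates near the turning point $(\sqrt a,l,0)$. Write the line of sight in the orbital frame as $\pm(\xi,\sqrt{1-\xi^2-\eta^2},\eta)$, and let $\zeta=(p,\xi,\eta)$. Below, $o(\cdot)$ refers to the limit $(\tilde\sigma,L,\zeta)\to(0,l,0)$ in this chart. By (6) and Lemma 5.1(ii), the conditional density of $\zeta$ in the chart, given $(\tilde\sigma,L)$, is

$$\frac{1+o(1)}{2\pi\tilde T\sqrt a\,|\tilde k-w^2|}.\tag{14}$$

In these coordinates, $Y=A(1-\xi^2)$ and $\sqrt Z=p\xi+(L/r)\sqrt{1-\xi^2-\eta^2}$. So

$$S-L=rp\xi-L\xi^2-\tfrac12L\eta^2+O(\|\zeta\|^4)$$

and

$$B-Z=(p-L\xi/r)^2+L^2\eta^2/r^2+O(\|\zeta\|^4).$$

Now $\tilde\Delta-\tilde\sigma=[d(S)-d(L)]+[B-Z]+[\tilde\psi(A)-\tilde\psi(Y)]$. Apply the mean value theorem to the first and last brackets, and complete the square in $p$. The result is

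$$\tilde\Delta=\tilde\sigma+q(\zeta)+o(\|\zeta\|^2),\tag{15}$$

where

$$q(\zeta)=(p-\sqrt a\,w\theta\xi)^2+a(\tilde k-\lambda^2)\xi^2+aw^2\theta\eta^2.$$

This form is positive definite by (10), and $\{q\le t\}$ has volume $4\pi t^{3/2}/[3aw\sqrt{\theta(\tilde k-\lambda^2)}]$. By (14), its conditional probability is $[1+o(1)]\tilde Kt^{3/2}$ as $(\tilde\sigma,L,t)\to(0,l,0)$.

Consider the event that defines $P(u,J)$. On it, $W_S(Y)=-\Delta$, so $(Y,Z)\to\mathbf z(l)$ uniformly as $\delta\to0$. By Proposition 6.1(ii), the points of $\tilde\Sigma$ that project to $\mathbf z(l)$ all have $(\tilde\sigma,L,\zeta)=(0,l,0)$. By the compactness in Proposition 6.1(i), the part of the event in $\tilde\Sigma$ therefore lies in an arbitrarily small neighborhood of this point of the chart when $\delta$ is small. Then (13) and (15) imply

$$\gamma^{-1/3}q(\zeta)\le\gamma\theta u-\tilde\sigma.$$

Since $\tilde\sigma\ge0$, we have $\|\zeta\|^2=O(u)$, so $|S-L|\le Cu$ and $L\in J^{Cu}$. Conditioning on $(\tilde\sigma,L)$ now gives the first inequality in (12).

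Conversely, suppose that $L\in J$, $\tilde\sigma\ge0$ and $\gamma^{1/3}q(\zeta)\le u-\tilde\sigma$ at a point of the chart. For small $\delta$, (15) gives $\tilde\Delta\le u$. So $\Delta\le\gamma u/\theta$ by (13), and again $|S-L|\le Cu$. The set of such points has probability at least $\tilde K\tilde H(u,J)/\gamma$. This gives the second inequality. □

The proposition also applies with $(M,\mu)$ as its own rival, in which case $d=\lambda=0$ and $\theta=1$. Denote the resulting quantities by $T$, $K_\pm$ and $H(u,J)=\int_{\{L\in J\}}(u+e)_+^{3/2}d\mu$. By (9) and (11), for each sign,

$$\frac{\tilde K}{K}=\frac{T}{\tilde T}\,\theta^{-5/2}\sqrt G,\qquad\text{where}\quad G=\frac{\theta^2k}{\tilde k-\lambda^2}=\frac{\theta k}{k+\lambda w}=\frac{\theta(\tilde k-\lambda w)}{\tilde k-\lambda^2}.\tag{16}$$

If $\lambda\ne0$, then $\theta_-\ne\theta_+$. In that case, label the two signs $i$ and $j$ so that $\varrho:=\theta_i/\theta_j<1$.

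PROPOSITION 6.3. *If $\lambda\ne0$, then $\varrho^{2\alpha}G_i\ge G_j$.*

PROOF. Use (12) four times, to pass from $H$ to $P_i$, then to $\tilde H$, then to $P_j$, and back to $H$. With a larger $C$ and a smaller $\delta$, this gives

$$H(u,J)\le\gamma^4\frac{\tilde K_iK_j}{K_i\tilde K_j}H(\gamma^4\varrho u,J^{Cu})=\gamma^4\varrho^{-5/2}\sqrt{G_i/G_j}\;H(\gamma^4\varrho u,J^{Cu})\tag{17}$$

for $u<\delta$ and $J\subset(l-\delta,l+\delta)$. The periods have canceled by (16).

Take $\gamma$ so close to one that $\gamma^4\varrho<1$. Let $J=(l-\delta/2,l+\delta/2)$, and choose $u<\delta$ with $Cu/(1-\gamma^4\varrho)<\delta/2$. The successive extensions of $J$ then sum to less than $\delta/2$, so (17) can be iterated indefinitely. By (4), $H(t,J')=O(t^{5/2+\alpha})$ uniformly in $J'$. After $m$ iterations,

$$H(u,J)\le C'\Big[\gamma^{14+4\alpha}\varrho^\alpha\sqrt{G_i/G_j}\Big]^m,$$

where $C'$ does not depend on $m$. The left side is positive, because the support of $\mu$ contains points with $e=0$ and $L=l$. So the bracket is at least one. Now let $\gamma\downarrow1$. □

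PROPOSITION 6.4. *If $\lambda\ne0$, then $G_i\le G_j$. Equality is possible only if $\tilde\psi$ is linear on $[a_-,a_+]$.*

PROOF. Since each of $W_l$ and $\tilde W_l$ has equal values at $a_\pm$, the chords of $\psi$ and $\tilde\psi$ over $[a_-,a_+]$ have the same slope, $h=l^2/(a_-a_+)=w_-w_+$. By concavity,

$$k_+\le h\le k_-\qquad\text{and}\qquad\tilde k_+\le h\le\tilde k_-.$$

Note also that $w_+<w_-$.

If $\lambda>0$, then $i$ is the plus sign. The middle expression for $G$ in (16) increases with $k$, so $G_+\le\theta_+/(1+\lambda/w_-)$ and $G_-\ge\theta_-/(1+\lambda/w_+)$. Hence

$$\frac{G_+}{G_-}\le\frac{1-\lambda^2/w_+^2}{1-\lambda^2/w_-^2}<1.$$

If $\lambda<0$, then $i$ is the minus sign. The last expression in (16) is strictly decreasing in $\tilde k>\lambda^2$, and $h-\lambda w_\mp=h\theta_\pm$. Hence

$$G_-\le\frac{h\,\theta_-\theta_+}{h-\lambda^2}\le G_+.$$

Equality throughout requires $\tilde k_-=h=\tilde k_+$. □

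PROOF OF THEOREM 2.1. Suppose first that $\lambda=0$ on $[0,l_1)$. Then $l_1=l_*$ by continuity of $\lambda$, and $d_-=d_+$ is constant on $(0,l_*)$. So $D$ is constant on $(0,a_0]$, and $\tilde M=M$ on $(0,r_0]$.

Suppose next that $\lambda(l)\ne0$ for some $l\in(0,l_1)$. At every such $l$, Propositions 6.3 and 6.4 force $\alpha=0$ and force $\tilde\psi$ to be linear on $[a_-(l),a_+(l)]$. Let $l_0$ be the infimum of these $l$. Then $\lambda(l_0)=0$, and $\tilde\psi$ is linear on $I=(a_-(l_0),a_+(l_0))$.

If $l_0>0$, then (9) at $l_0$ shows that $\psi'=\tilde\psi'$ at both ends of $I$. By concavity, $\psi$ is then linear on $I$, with the same slope as $\tilde\psi$. So $D$ is constant on $I$ and $\lambda=0$ on $(l_0,l_1)$, a contradiction. Thus $l_0=0$, and $\tilde M(r)=\omega^2r^3$ for $r\le r_0$.

To find $\omega$, note that $B$ is now bounded on $\tilde\Sigma$. Apply (3) to a test function that agrees with $\chi(A/\varepsilon)\,\mathbf x\cdot\mathbf v$ near $\tilde\Sigma$, where $\chi$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. Letting $\varepsilon\to0$ gives $\int B\,d\tilde\mu=\omega^2\int A\,d\tilde\mu$. By symmetry, $E(Z)=\frac13\int B\,d\tilde\mu$ and $E(Y)=\frac23\int A\,d\tilde\mu$. So $\omega^2=2E(Z)/E(Y)$, which proves (ii).

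It remains to show that $M(r)/r^3$ is bounded in this second case. For $0<l<l_1$, the chord slope $l^2/(a_-a_+)$ equals $\omega^2$. Hence $-\psi(a_\pm)=\omega^2a_\mp$. Differentiating these two relations in $l$ and multiplying gives $k_-k_+=\omega^4$. Letting $l\to0$ gives $\psi'(0+)=\omega^4/\psi'(a_0)<\infty$. This proves (i). □

**7. Proof of Theorem 2.2.** The derivative of $M_1$ has the sign of $3-\kappa r^2$ on $(0,1)$, so both functions in (5) are mass profiles. For $a\le1$ we may take $\psi_1(a)=-(1-a)/(1+\kappa a)$ and $\psi_2(a)=a$. The motion preserves Lebesgue measure, so any probability density that is a function of $(e,L)$ defines an equilibrium. The measure $\mu_1$ is uniform on $\{B+\psi_1(A)\le0\}$, and the assertions about it follow.

Multiply $\mathbf x$ and $\mathbf v$ by $\sqrt\kappa$, and let $c=1+\kappa\le4$. Then $\mu_1$ becomes uniform on $\{U_1\le c\}$, where

$$U_1=(1+A)(1+B).$$

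Also let $U_2=1+A+B+L^2$. Fix integers $i,j\ge0$, let $N=i+j$, and write $m(f)=\int x_1^{2i}v_3^{2j}f\,d\mathbf x\,d\mathbf v$. It suffices to find a bounded function $f\ge0$ of $(A+B,L)$ that vanishes where $U_2\ge c$ and satisfies

$$m(f)=m(1_{\{U_1\le c\}})\qquad\text{for all }i,j.\tag{18}$$

Indeed, after normalization and a return to the original scale, such an $f$ is an equilibrium density for $M_2$. By rotational symmetry, (18) makes all moments of $(Y,Z)$ agree, and moments determine a distribution with compact support.

The construction rests on the fact that the moments of $U_1^{-\gamma}$ and $U_2^{-\gamma}$ have a ratio that depends on $(i,j)$ only through $N$.

LEMMA 7.1. *For $\gamma>N+2$, both $m(U_1^{-\gamma})$ and $m(U_2^{-\gamma})$ are finite, and*

$$\frac{m(U_1^{-\gamma})}{m(U_2^{-\gamma})}=\frac{\Gamma(\gamma-\frac12)\,\Gamma(\gamma-N-\frac32)}{\Gamma(\gamma)\,\Gamma(\gamma-N-2)}.\tag{19}$$

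PROOF. Let $b=\pi^2\Gamma(i+\frac12)\Gamma(j+\frac12)\Gamma(\gamma-i-\frac32)\Gamma(\gamma-j-\frac32)$. Writing $(1+A)^{-\gamma}$ and $(1+B)^{-\gamma}$ as gamma mixtures of Gaussian functions gives $m(U_1^{-\gamma})=b/\Gamma(\gamma)^2$.

Next, $U_2=\det(\mathbf I+\mathbf G)$, where $\mathbf G$ is the Gram matrix of $\mathbf x$ and $\mathbf v$. The Wishart integral ([13], Theorem 2.1.11) states that

$$\sqrt\pi\,\Gamma(\gamma)\Gamma(\gamma-\tfrac12)\,U_2^{-\gamma}=\int\exp[-\operatorname{tr}\mathbf K(\mathbf I+\mathbf G)](\det\mathbf K)^{\gamma-3/2}\,d\mathbf K,$$

where the integral is over positive definite $2\times2$ matrices. Let $\mathbf K$ have diagonal entries $s,t$ and off-diagonal entry $z\sqrt{st}$, so that $d\mathbf K=\sqrt{st}\,ds\,dt\,dz$. The function $\exp(-\operatorname{tr}\mathbf{KG})$ factors over the three pairs $(x_k,v_k)$, and

$$m[\exp(-\operatorname{tr}\mathbf{KG})]=\frac{\pi^2\,\Gamma(i+\frac12)\Gamma(j+\frac12)}{s^{i+3/2}\,t^{j+3/2}\,(1-z^2)^{N+3/2}}.$$

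Integrating over $s$ and $t$ gives

$$\sqrt\pi\,\Gamma(\gamma)\Gamma(\gamma-\tfrac12)\,m(U_2^{-\gamma})=b\int_{-1}^1(1-z^2)^{\gamma-N-3}dz=b\,\frac{\sqrt\pi\,\Gamma(\gamma-N-2)}{\Gamma(\gamma-N-\frac32)}.$$

This is (19). □

The ratio in (19) can be produced by a superposition of dilations. Let $\nu$ be the arcsine distribution, with density $1/[\pi\sqrt{\beta(1-\beta)}]$ on $(0,1)$, and let

$$g(s,\tau)=s+\tau(A+B)+\tau^2L^2/s.$$

For $\phi\in C_c^1[1,\infty)$, define

$$\mathcal T\phi=-\int_0^1\!\!\int_1^\infty\tau^{3/2}\,\frac{\partial}{\partial s}\Big[\frac{\phi(g(s,\tau))}{s}\Big]\,ds\,\nu\{d\beta\}.\tag{20}$$

Here and below, partial derivatives are taken with $s$ and $\tau$ as independent variables, and then $\tau=1+\beta(s-1)$ is substituted. The functions $\phi(g)$ are of the type used by Osipkov and Merritt; see [14].

LEMMA 7.2. *For every $\phi\in C_c^1[1,\infty)$, $m(\mathcal T\phi)=m[\phi(U_1)]$.*

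PROOF. Dilating $(\mathbf x,\mathbf v)$ by $\sqrt{s/\tau}$ shows that $m[\phi(g)]=(s/\tau)^{N+3}m[\phi(sU_2)]$. The integrand in (20) has compact support in $(s,\mathbf x,\mathbf v)$, so $m(\mathcal T\phi)$ equals

$$\Lambda(\phi):=-\int_0^1\!\!\int_1^\infty\tau^{-N-3/2}\,\frac{d}{ds}\big\{s^{N+2}m[\phi(sU_2)]\big\}\,ds\,\nu\{d\beta\}.\tag{21}$$

By Lemma 7.1, the linear functionals $\Lambda(\phi)$ and $m[\phi(U_1)]$ are both defined and continuous on the space of $C^1$ functions with finite norm

$$\sup_{t\ge1}t^{N+3}\big[|\phi(t)|+t|\phi'(t)|\big].$$

Take $\phi(t)=t^{-\gamma}$ with $\gamma\ge N+3$. Changing variables from $\beta$ to $\tau$ gives

$$\Lambda(\phi)=m(U_2^{-\gamma})\,\frac{\gamma-N-2}{\pi}\int_1^\infty\frac{\tau^{-N-3/2}}{\sqrt{\tau-1}}\int_\tau^\infty\frac{s^{N+1-\gamma}}{\sqrt{s-\tau}}\,ds\,d\tau.\tag{22}$$

Apply the beta integral $\int_\tau^\infty s^{-t}(s-\tau)^{-1/2}ds=\sqrt\pi\,\tau^{1/2-t}\,\Gamma(t-\frac12)/\Gamma(t)$ twice, first with $t=\gamma-N-1$ and then with $t=\gamma$. The factor that multiplies $m(U_2^{-\gamma})$ in (22) becomes the right side of (19). So the two functionals agree on these powers.

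If $\phi\in C_c^1[1,\infty)$, then $t^{N+3}\phi(t)$ is a $C^1$ function of $1/t\in[0,1]$. Approximating it in $C^1[0,1]$ by polynomials shows that $\phi$ is in the closed linear span of the powers. The lemma follows. □

PROOF OF THEOREM 2.2. The remaining issue is positivity. The partial derivatives of $g$ are

$$g_s=1-\tau^2L^2/s^2,\qquad g_\tau=A+B+2\tau L^2/s>0.$$

Since $A+B\ge2L$, we have $g\ge s(1+\tau L/s)^2$. Therefore $g_s>0$ wherever $g<4$. So, along each line $\tau=1+\beta(s-1)$, the derivative $g_s+\beta g_\tau$ of $g$ is positive wherever $g<c$. At $s=1$, $g=U_2$. Hence the set $\{s\ge1:g<c\}$ is empty if $U_2\ge c$. Otherwise it is an interval $[1,s_\beta)$, where $s_\beta\le c$ depends only on $\beta$, $A+B$ and $L$.

For large $n$, let $\phi_n$ be a nonincreasing $C^1$ function that equals one on $[1,c-1/n]$ and zero on $[c,\infty)$. Then

$$\mathcal T\phi_n=\int_0^1\!\!\int_1^\infty\tau^{3/2}\Big[\frac{\phi_n(g)}{s^2}+\frac{g_s|\phi_n'(g)|}{s}\Big]\,ds\,\nu\{d\beta\}\ge0.$$

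Change variables from $s$ to $g$ in the second term. This shows that $\mathcal T\phi_n\le2c^{3/2}$, and that $\mathcal T\phi_n$ converges pointwise to

$$f=1_{\{U_2<c\}}\int_0^1\bigg[\int_1^{s_\beta}\frac{\tau^{3/2}}{s^2}\,ds+\Big(\frac{\tau^{3/2}}{s}\,\frac{g_s}{g_s+\beta g_\tau}\Big)\Big|_{s=s_\beta}\bigg]\nu\{d\beta\}.\tag{23}$$

This is a bounded function of $(A+B,L)$ that is positive on $\{U_2<c\}$, and it does not depend on $i$ or $j$. All the $\mathcal T\phi_n$ vanish outside this bounded set. Relation (18) now follows from Lemma 7.2 and dominated convergence. □

**8. Proof of Theorem 3.1.** The shape restriction (2) provides the compactness that turns identifiability into consistency.

PROPOSITION 8.1. *Let $(M,\mu)$ satisfy the conditions of Theorem 2.1(i). If $(M_n,\mu_n)$ are equilibria and $Q(\mu_n)\Rightarrow Q(\mu)$, then $M_n\to M$ uniformly on compact subsets of $(0,r_0]$.*

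PROOF. It is enough to find a further subsequence with this property in any given subsequence. The distributions of $X_1$ and $V_3$ converge. By spherical symmetry and characteristic functions, the marginal distributions of $\mathbf X$ and $\mathbf V$ under $\mu_n$ converge to those under $\mu$. So, along a subsequence, $\mu_n\Rightarrow\tilde\mu$. The limit is orthogonally invariant, is concentrated on $\{0<\|\mathbf x\|\le r_0\}$, and has $Q(\tilde\mu)=Q(\mu)$.

Let $m_n=M_n(r_0)$. By (2) and the Arzelà–Ascoli theorem, we may also suppose that $M_n/m_n$ converges locally uniformly to a mass profile $\bar M$, and that $m_n/(1+m_n)\to t\in[0,1]$. Dividing (3) by $1+m_n$ and passing to the limit shows that $\tilde\mu$ is invariant under the motion

$$\dot{\mathbf x}=(1-t)\mathbf v,\qquad\dot{\mathbf v}=-t\,\bar M(\|\mathbf x\|)\,\mathbf x/\|\mathbf x\|^3.$$

If $t=1$, then $\|\mathbf v\|\to\infty$ along every trajectory, and there is no invariant probability measure. If $t=0$, then every point with $\mathbf v\ne0$ leaves the ball $\|\mathbf x\|\le r_0$, in one direction of time, without meeting $\mathbf x=0$. This forces $Z=0$ almost surely, which is false.

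So $0<t<1$, and $M_n$ converges locally uniformly to $\tilde M=t\bar M/(1-t)$. The pair $(\tilde M,\tilde\mu)$ is an equilibrium, and Theorem 2.1 gives $\tilde M=M$ on $(0,r_0]$. □

PROOF OF THEOREM 3.1. Lower left quadrants pick out at most $(n+1)^2$ subsets of $n$ points. So the Vapnik–Chervonenkis inequality ([5], Theorem 12.5) gives

$$P[\|Q_n-Q(\mu)\|>\varepsilon_n]\le8(n+1)^2\exp(-n\varepsilon_n^2/32)=(n+1)^{-2}.$$

This proves the first assertion. By the Borel–Cantelli lemma, with probability one, $\|Q_n-Q(\mu)\|\le\varepsilon_n$ for all large $n$. For such $n$, $\|Q(\hat\mu_n)-Q(\mu)\|\le2\varepsilon_n+1/n$, and every member of $\mathcal C_n$ belongs to an equilibrium with $\|Q(\tilde\mu)-Q(\mu)\|\le2\varepsilon_n$. Proposition 8.1 then applies to $\hat M_n$ and to every sequence $\tilde M_n\in\mathcal C_n$. □
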